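\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\calO{\mathcal{O}}
\def\calJ{\mathcal{J}}
\def\calL{\mathcal{L}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\title[The smallest log canonical thresholds of hypersurfaces]{On the smallest log canonical thresholds of hypersurfaces in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hypersurface of degree $d\geq n+1$ in $\P^n$ which is log canonical outside finitely many points has log canonical threshold at least $n/d$, with equality only for cones. We show that the next possible value is $(n(d-2)+1)/(d-1)^2$, answering a question of Liu and Zhuang, and we find all hypersurfaces attaining it. This follows from an inequality between the threshold, the degree and the multiplicity, which also holds when the non log canonical locus has positive dimension. As an application, we bound the singularities of GIT semistable hypersurfaces and linear systems, extending a theorem of Cheltsov on plane curves to all dimensions.
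\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $X\subset\P^n$, $n\geq 2$, be a hypersurface of degree $d\geq n+1$ such that the pair $(\P^n,X)$ is log canonical outside a finite set. By the work of Cheltsov \cite{Ch01}, Cheltsov--Park \cite{CP}, Ein--Musta\c{t}\u{a} \cite{EM} and de Fernex--Ein--Musta\c{t}\u{a} \cite{dFEM}, one has $\lct(\P^n,X)\geq n/d$, and equality holds exactly when $X$ is a cone. In this paper we determine how small the threshold can be when $X$ is not a cone.

For plane curves the answer is $(2d-3)/(d-1)^2$, by a theorem of Cheltsov \cite{Ch17} which was taken further in \cite{V} and \cite{PV}. In higher dimension the question was raised by Liu and Zhuang \cite{LZ}, in their work on the sharpness of Tian's criterion for K-stability. We prove:

\begin{thm}[= Theorem \ref{gap} + Proposition \ref{equality}]\label{introgap}
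Let $X$ be as above. If $X$ is not a cone, then
\[
\lct(\P^n,X)\geq \frac{n(d-2)+1}{(d-1)^2}.
\]
Equality holds if and only if, in suitable coordinates, $X$ has an equation of the form $x_1\big(x_0x_1^{d-2}+g(x_1,\ldots,x_n)\big)=0$.
\end{thm}

Cones are the hypersurfaces with a point of multiplicity $d$, so Theorem \ref{introgap} is the first case of a broader question:
\begin{quote}
\centering\itshape How large a multiplicity does a small threshold force?
\end{quote}
We treat this question for non log canonical loci of any dimension. Set
\[
c_{k,d}(\mu)=\frac{k-1}{d-1}+\frac{d-k}{(d-1)\mu}.
\]

\begin{thm}[= Theorem \ref{main}]\label{intromain}
Let $2\leq k\leq n$ and let $D$ be an effective $\Q$-divisor of degree $d\geq k+1$ on $\P^n$ such that $(\P^n,D)$ is log canonical outside a closed set $\Sigma$ of codimension at least $k$. If $\lct(\P^n,D)<\frac{k^2+1}{kd}$, then $\Sigma$ contains a linear subspace $Z$ of codimension $k$ such that
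\[
\lct(\P^n,D)\geq c_{k,d}(\mult_Z D).
\]
\end{thm}

The bound $c_{k,d}(\mu)$ is attained by a hypersurface for all integers $\mu$ and $d$ with $\frac{k}{k+1}d\leq\mu\leq d$. The constant $\frac{k^2+1}{kd}$ is optimal for $k=n=2$. We do not know the optimal constant in general (see Example \ref{ploski}).

As an application we obtain a partial converse to the criterion of Hacking \cite{Hac} and Kim--Lee \cite{KL}, which says that $X$ is GIT semistable when $\lct(\P^n,X)\geq (n+1)/d$. Cheltsov \cite{Ch17} showed that a reduced GIT semistable plane curve of degree $d\geq4$ has threshold at least $5/(2d)$. We show:

\begin{cor}[= Corollary \ref{reduced} + Corollary \ref{gitsystems}]
Every reduced GIT semistable hypersurface of degree $d\geq 3$ in $\P^n$, $n\geq 3$, has log canonical threshold at least $\frac{5}{2d}$.

Every GIT semistable linear system of hypersurfaces of degree $d$ in $\P^n$ whose base locus has codimension $k$, with $2\leq k\leq n$, has log canonical threshold at least $\frac{k^2+1}{kd}$.
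\end{cor}

These inequalities are easy to check on valuations which are monomial in some system of linear coordinates. However, the valuation computing the threshold at a point $p$ need not even be invariant under the homotheties centered at $p$. We measure this failure by the order of the pole of the Euler vector field along the valuation. This number bounds how much is lost when a hypersurface is replaced by its tangent cone, and the same number is gained in an Izumi type estimate for the log discrepancy. The loss and the gain are then compared using Nadel vanishing, which is the classical tool for bounding thresholds on $\P^n$ (cf.~\cite{Ch01}, \cite{dFEM}).

The ground field is $\C$.

\section{Notation and background}

By a hypersurface we mean an effective integral divisor on $\P^n$. For $k\geq 2$ and $d\geq k+1$, the function $c_{k,d}(\mu)$ is strictly decreasing in $\mu>0$, and
\begin{equation}\label{values}
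c_{k,d}(d)=\frac kd,\qquad c_{k,d}(d-1)=\frac{k(d-2)+1}{(d-1)^2}.
\end{equation}
If $\mu\geq \frac{k}{k+1}d$, which is the case for $\mu=d-1$, then
\begin{equation}\label{range}
c_{k,d}(\mu)\leq\frac{(k^2+1)d-k(k+1)}{kd(d-1)}<\frac{k^2+1}{kd}<\frac{k+1}{d}\leq 1.
\end{equation}

\subsection{Thresholds and multiplier ideals}

Let $E$ be a prime divisor on a smooth variety $Y$ with a proper birational morphism to $\P^n$. Its log discrepancy is $A(E)=1+\ord_E(K_{Y/\P^n})$. Given an effective $\Q$-divisor $\Delta$, the pair $(\P^n,\Delta)$ is log canonical (resp.~klt) at $p$ if $A(E)\geq\ord_E\Delta$ (resp.~$>$) for all $E$ whose center contains $p$. The minimum of $A(E)/\ord_E\Delta$ over such $E$ is $\lct_p(\P^n,\Delta)$, and the minimum over all $E$ is $\lct(\P^n,\Delta)$.

The multiplier ideal $\calJ(\Delta)$ consists of the germs $g$ with $\ord_E g+A(E)>\ord_E\Delta$ for all $E$. Its zero set is the non klt locus. We use the following standard facts (see \cite[Chapter 9]{Laz} and \cite{Kol}).
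\begin{itemize}
\item If $\Delta$ has multiplicity at most $1$ everywhere, then $(\P^n,\Delta)$ is log canonical. This applies whenever $\deg\Delta=1$.
\item If $\Lambda\subset\P^n$ is a general linear subspace, then $(\Lambda,\Delta|_\Lambda)$ is log canonical (resp.~klt) at a point if and only if $(\P^n,\Delta)$ is.
\item (Nadel vanishing.) $H^1(\P^n,\calJ(\Delta)(j))=0$ whenever $j+n+1>\deg\Delta$.
\end{itemize}

The last fact has a well-known consequence:

\begin{lemma}\label{nadel}
Let $l\in\{0,1\}$ and let $\Delta$ be an effective $\Q$-divisor on $\P^n$ with $\deg\Delta<n+l$. Then the zero-dimensional connected components of the scheme defined by $\calJ(\Delta)$ have total length at most $l$.
\end{lemma}

\begin{proof}
Call this scheme $W$. Since $H^1(\calJ(\Delta)(l-1))=0$, the $l$-dimensional space $H^0(\calO_{\P^n}(l-1))$ surjects onto $H^0(\calO_W(l-1))$. Each connected component of $W$ contributes a direct summand to the latter.
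\end{proof}

\subsection{Orders of forms and vector fields}\label{sec:forms}

Fix a point $p\in\P^n$, $n\geq2$, and affine coordinates $x_1,\ldots,x_n$ centered at $p$. Let $E\subset Y$ be a prime divisor over $\P^n$ whose center is $p$. We write
\[
v=\ord_E,\qquad A=A(E),\qquad a=\min_i v(x_i)>0.
\]

Let $t,u_2,\ldots,u_n$ be local coordinates at a general point of $E=(t=0)$. The forms $dt/t,du_2,\ldots,du_n$ are a basis of $\Omega^1_Y(\log E)$ there. For a rational differential form $\omega$, let $v(\omega)$ be the smallest order along $E$ of its coefficients with respect to the wedge products of this basis. For a rational vector field $\theta$, define $v(\theta)$ in the same way using the dual basis. Then, for any rational function $g$,
\[
v(dg)\geq v(g),\qquad v(\omega\wedge\omega')\geq v(\omega)+v(\omega'),\qquad v(\theta g)\geq v(\theta)+v(g).
\]
Moreover $v(dx_1\wedge\cdots\wedge dx_n)=A$, and the contraction of an $n$-form $\omega$ satisfies $v(\iota_\theta\omega)=v(\theta)+v(\omega)$.

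\begin{defi}
Let $\xi=\sum x_i\,\partial/\partial x_i$ be the Euler vector field. The \textbf{Euler defect} of $E$ is the integer $\eta=-v(\xi)$.
\end{defi}

Since $\xi x_1=x_1$, we always have $\eta\geq 0$.

\begin{lemma}\label{derivative}
Let $y_1,\ldots,y_s$ be algebraically independent rational functions with $v(y_i)\geq b$ for all $i$, and put $\omega=dy_1\wedge\cdots\wedge dy_s$. Then for every $g\in\C[y_1,\ldots,y_s]$ and every $i$,
\[
v(\partial g/\partial y_i)\geq v(g)-\big(v(\omega)-(s-1)b\big).
\]
\end{lemma}

\begin{proof}
The form $\omega$ is nonzero, and $\pm(\partial g/\partial y_i)\,\omega=dg\wedge\bigwedge_{j\neq i}dy_j$. The right-hand side has order at least $v(g)+(s-1)b$.
\end{proof}

In particular, we recover a form of the classical Izumi--Skoda estimate:

\begin{cor}\label{izumi}
If $f\in\C[x_1,\ldots,x_n]$ has multiplicity $m\geq1$ at $p$, then
\[
A\geq (n-1)a+\frac{v(f)}{m}.
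\]
\end{cor}

\begin{proof}
Some partial derivative of $f$ of order $m$ is a unit at $p$. By Lemma \ref{derivative}, each differentiation lowers $v$ by at most $A-(n-1)a$.
\end{proof}

\section{The main inequality}

We keep the notation of Section \ref{sec:forms}. The proof of Theorem \ref{intromain} rests on three lemmas. The first one compares a polynomial with its tangent cone.

\begin{lemma}\label{loss}
Let $f=f_m+f_{m+1}+\cdots+f_e$, where $f_i\in\C[x_1,\ldots,x_n]$ is homogeneous of degree $i$. Then
\[
v(f_m)\geq v(f)-(e-m)\eta.
\]
\end{lemma}

\begin{proof}
We have $\prod_{i=m+1}^e(i-\xi)f=(e-m)!\,f_m$. Since $\eta\geq0$, each operator $i-\xi$ lowers $v$ by at most $\eta$.
\end{proof}

The second one shows that, for homogeneous polynomials, Corollary \ref{izumi} improves by the Euler defect.

\begin{lemma}\label{gain}
Let $q\in\C[x_1,\ldots,x_n]$ be nonzero and homogeneous of degree $m\geq 1$, and put $T=v(q)/m$. Then
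\[
A\geq (n-1)a+T+\eta.
\]
If equality holds and $T>a$, then some nonzero linear form $\ell$ has $v(\ell)\geq T$.
\end{lemma}

\begin{proof}
We may assume that $v(x_1)=a$. Put $z_i=x_i/x_1$ for $i\geq2$, so that $v(z_i)\geq0$, and let $\omega=dz_2\wedge\cdots\wedge dz_n$. In the coordinates $x_1,z_2,\ldots,z_n$ we have $\xi=x_1\,\partial/\partial x_1$ and $dx_1\wedge\cdots\wedge dx_n=x_1^{n-1}dx_1\wedge\omega$. Hence
\[
\iota_\xi(dx_1\wedge\cdots\wedge dx_n)=x_1^n\,\omega,
\]
and taking orders gives
\begin{equation}\label{contraction}
A-\eta=na+v(\omega).
\end{equation}

The polynomial $\bar q=q(1,z_2,\ldots,z_n)$ has some degree $m'\leq m$, and $v(\bar q)=m(T-a)$. One of its partial derivatives of order $m'$ is a nonzero constant. By Lemma \ref{derivative} with $b=0$, each differentiation lowers $v$ by at most $v(\omega)$, and $v(\omega)\geq0$. Therefore $v(\omega)\geq T-a$, and the inequality follows from \eqref{contraction}.

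Now suppose that $v(\omega)=T-a>0$. Then $\bar q$ is not constant, so one of its partial derivatives of order $m'-1$ is a polynomial $\bar\ell$ of degree one. It satisfies
\[
v(\bar\ell)\geq m(T-a)-(m'-1)(T-a)\geq T-a,
\]
and we take $\ell=x_1\bar\ell$.
\end{proof}

The third lemma is the only one which uses the global geometry of $\P^n$.

\begin{lemma}\label{global}
Let $D$ be an effective $\Q$-divisor of degree $d\geq n+1$ on $\P^n$ such that $(\P^n,D)$ is log canonical on a punctured neighborhood of $p$. Then for every effective $\Q$-divisor $Q$ of degree $1$,
\[
A+a\geq\frac{n}{d-1}\,v(D)+\frac{d-n-1}{d-1}\,v(Q).
\]
\end{lemma}

\begin{proof}
The divisor $\Delta=\frac{n}{d-1}D+\frac{d-n-1}{d-1}Q$ has degree $n+1$. It is a convex combination of $D$ and $Q$, so $(\P^n,\Delta)$ is log canonical on a punctured neighborhood of $p$. For rational $0<\varepsilon<1$, the pair $(\P^n,(1-\varepsilon)\Delta)$ is then klt on this punctured neighborhood. By Lemma \ref{nadel}, the stalk of $\calJ((1-\varepsilon)\Delta)$ at $p$ has colength at most one, so it contains $x_1,\ldots,x_n$. Thus $A+a>(1-\varepsilon)v(\Delta)$, and we let $\varepsilon\to0$.
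\end{proof}

Combining the three lemmas, we obtain the local form of our inequality:

\begin{thm}\label{local}
Let $n\geq2$ and let $D$ be an effective $\Q$-divisor of degree $d\geq n+1$ on $\P^n$. Let $p$ be a point with $\mu=\mult_pD>0$ such that $(\P^n,D)$ is log canonical on a punctured neighborhood of $p$. Then
\[
\lct_p(\P^n,D)\geq\min\left\{c_{n,d}(\mu),\ \frac{n^2+1}{nd}\right\}.
\]
\end{thm}

\begin{proof}
The right-hand side is less than $1$, so it suffices to bound $A(E)/\ord_ED$ for divisors $E$ whose center is $p$. Fix such a divisor.

Write $D=\frac1r(F=0)$, where $F$ is a form of degree $rd$. Let $f=F(1,x_1,\ldots,x_n)$, and let $q$ be the lowest homogeneous part of $f$, which has degree $r\mu$. Put
\[
w=v(D),\qquad \tau=\frac wd,\qquad T=\frac{v(q)}{r\mu},\qquad B=A-(n-1)a.
\]
Lemma \ref{loss} gives
\begin{equation}\label{H}
\mu T+(d-\mu)\eta\geq w,
\end{equation}
while Corollary \ref{izumi} and Lemma \ref{gain} give
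\begin{equation}\label{I}
B\geq \frac w\mu\qquad\text{and}\qquad B\geq T+\eta.
\end{equation}
We will eliminate $a$ by means of the identity
\begin{equation}\label{identity}
nA=(n-1)(A+a)+B.
\end{equation}

\smallskip
\noindent\emph{Case 1: $T<\tau$.} In this case $\mu<d$, because $\mu=d$ means $f=q$ and $T=\tau$. We claim that $B\geq2\tau$. If $\mu\leq d/2$, this follows from the first inequality in \eqref{I}. If $\mu>d/2$, then \eqref{H} gives
\[
\eta-\tau\geq\frac{\mu}{d-\mu}(\tau-T)\geq\tau-T,
\]
and the claim follows from the second inequality in \eqref{I}.

Lemma \ref{global} with $Q=\frac1dD$ says that $A+a\geq(n+1)\tau$. So \eqref{identity} gives $nA\geq(n^2+1)\tau$, that is,
\[
\frac Aw\geq\frac{n^2+1}{nd}.
\]

\smallskip
\noindent\emph{Case 2: $T\geq\tau$.} We apply Lemma \ref{global} with $Q=\frac1{r\mu}(q=0)$, for which $v(Q)=T$. Together with \eqref{identity} and $B\geq T+\eta$, it yields
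\[
nA\geq(n-1)\,\frac{nw+(d-n-1)T}{d-1}+T+\eta,
\]
which simplifies to
\begin{equation}\label{key}
A\geq\frac{n-1}{d-1}\,w+\frac{d-n}{d-1}\,T+\frac\eta n.
\end{equation}
If $T\geq w/\mu$, then \eqref{key} gives $A\geq c_{n,d}(\mu)\,w$.

Otherwise $\mu<d$ and $T=(1-s)\tau+s\,w/\mu$ for some $0\leq s<1$. Then \eqref{H} reads $(d-\mu)\eta\geq(1-s)(d-\mu)\tau$, so $\eta\geq(1-s)\tau$. Substituting in \eqref{key}, we find
\begin{equation}\label{between}
\frac Aw\geq(1-s)\,\frac{n^2+1}{nd}+s\,c_{n,d}(\mu),
\end{equation}
which finishes the proof.
\end{proof}

The general statement follows by taking linear sections.

\begin{thm}\label{main}
Let $2\leq k\leq n$ and let $D$ be an effective $\Q$-divisor of degree $d\geq k+1$ on $\P^n$ such that $(\P^n,D)$ is log canonical outside a closed set $\Sigma$ of codimension at least $k$. If $\lct(\P^n,D)<\frac{k^2+1}{kd}$, then $\Sigma$ contains a linear subspace $Z$ of codimension $k$ such that $\mult_ZD>0$ and
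\[
\lct(\P^n,D)\geq c_{k,d}(\mult_Z D).
\]
\end{thm}

\begin{proof}
Let $c=\lct(\P^n,D)$, so that $cd<k+1$ and $c<1$. The non klt locus $W$ of $(\P^n,cD)$ is nonempty and contained in $\Sigma$. Let $e\geq k$ be its codimension, and let $\Lambda\simeq\P^e$ be a general linear subspace. The non klt locus of $(\Lambda,cD|_\Lambda)$ is the nonempty finite set $W\cap\Lambda$.

Lemma \ref{nadel} with $l=0$ shows that $cd\geq e$, hence $e=k$. The same lemma with $l=1$ then shows that $W\cap\Lambda$ is a single point $p$. Therefore $W$ has exactly one component $Z$ of codimension $k$, and $Z$ is linear.

Since $\Lambda$ is general, we have $\mult_p(D|_\Lambda)=\mult_ZD>0$, and $(\Lambda,D|_\Lambda)$ is log canonical outside the finite set $\Sigma\cap\Lambda$. By Theorem \ref{local},
\[
c\geq\lct_p(\Lambda,D|_\Lambda)\geq\min\left\{c_{k,d}(\mult_ZD),\ \frac{k^2+1}{kd}\right\}.
\]
As $c<\frac{k^2+1}{kd}$, the minimum is the first term.
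\end{proof}

\section{Hypersurfaces with small thresholds}

\subsection{The second smallest threshold}

For hypersurfaces the multiplicity is an integer, and Theorem \ref{main} produces a gap:

\begin{thm}\label{gap}
Let $2\leq k\leq n$ and let $X\subset\P^n$ be a hypersurface of degree $d\geq k+1$ such that $(\P^n,X)$ is log canonical outside a closed set of codimension at least $k$. Then either $X$ is a cone whose vertex contains a linear subspace of codimension $k$, and $\lct(\P^n,X)=k/d$, or
\[
\lct(\P^n,X)\geq\frac{k(d-2)+1}{(d-1)^2}.
\]
\end{thm}

\begin{proof}
Suppose that $\lct(\P^n,X)<c_{k,d}(d-1)$. By \eqref{range}, Theorem \ref{main} applies, and the subspace $Z$ it provides satisfies $c_{k,d}(\mult_ZX)<c_{k,d}(d-1)$. Hence $\mult_ZX=d$, so $Z$ lies in the vertex of $X$ and $\lct(\P^n,X)\geq k/d$. Blowing up $Z$ gives the opposite inequality. We conclude by \eqref{values}.
\end{proof}

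Going back to the proof of Theorem \ref{local}, we can also describe the extremal hypersurfaces.

\begin{prop}\label{equality}
Let $n\geq2$ and let $X\subset\P^n$ be a hypersurface of degree $d\geq n+1$ which is not a cone, such that $(\P^n,X)$ is log canonical outside a finite set. Then $\lct(\P^n,X)=\frac{n(d-2)+1}{(d-1)^2}$ if and only if, in suitable coordinates, $X$ is given by
\[
x_1\big(x_0x_1^{d-2}+g(x_1,\ldots,x_n)\big)=0
\]
for a form $g$ of degree $d-1$.
\end{prop}

\begin{proof}
Suppose that $X$ has such an equation. Consider the weighted blow-up of $(1:0:\cdots:0)$ with weight $d-1$ on $x_1$ and weight $d-2$ on $x_2,\ldots,x_n$. Its exceptional divisor has log discrepancy $n(d-2)+1$, and $X$ vanishes along it to order $(d-1)^2$. Together with Theorem \ref{gap}, this gives the stated value.

Conversely, suppose that the threshold is $c_{n,d}(d-1)$ and that it is computed by $E$. This number is less than $1$, so the center of $E$ is a point $p$. We have $\mu=\mult_pX\leq d-1$, and Theorem \ref{local} and \eqref{range} force $\mu=d-1$.

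We use the notation of the proof of Theorem \ref{local}, with $r=1$. By \eqref{range}, both Case 1 and the situation of \eqref{between} are excluded. Hence $T\geq w/\mu$, and \eqref{key} shows that $T=w/(d-1)$ and $\eta=0$. It also shows that equality holds in Lemmas \ref{gain} and \ref{global}:
\[
A=(n-1)a+T,\qquad A+a=\frac{nw+(d-n-1)T}{d-1}.
\]
It follows that $w=(d-1)a+T$. Since $w=(d-1)T$, we get $T>a$.

By the last part of Lemma \ref{gain}, after a linear change of coordinates we have $v(x_1)\geq T$. Then
\[
A\geq\sum_i v(x_i)\geq T+(n-1)a=A.
\]
So $E$ has log discrepancy zero with respect to the toric pair $(\A^n,(x_1\cdots x_n=0))$. It is therefore toric, and $v$ is the monomial valuation with weights $(T,a,\ldots,a)$.

Every monomial of $f$ thus has weight at least $w$. In degree $d-1$ the only such monomial is $x_1^{d-1}$. In degree $d$, a monomial not involving $x_1$ has weight $da<w$. After rescaling, $f=x_1^{d-1}+x_1g$ as claimed.
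\end{proof}

\subsection{Examples}

We now examine the two terms in Theorem \ref{local}.

\begin{exe}\label{sharp}
Let $k\geq 2$, $d\geq k+1$ and $\frac{k}{k+1}d\leq m\leq d$ be integers, and let $X\subset\P^k$ be given by
\[
x_1\big(x_0^{d-m}x_1^{m-1}+x_2^{d-1}+\cdots+x_k^{d-1}\big)=0.
\]
This divisor has simple normal crossings away from $p=(1:0:\cdots:0)$ and $(0:1:0:\cdots:0)$, and $\mult_pX=m$. The weights $(d-1,m-1,\ldots,m-1)$ at $p$ show that
\[
\lct_p(\P^k,X)\leq\frac{d-1+(k-1)(m-1)}{m(d-1)}=c_{k,d}(m).
\]
No point of $X$ has multiplicity greater than $m$, so $\lct(\P^k,X)=c_{k,d}(m)$ by Theorem \ref{local} and \eqref{range}.

For $n>k$, the same equation defines a hypersurface in $\P^n$ whose non log canonical locus has codimension $k$. By Theorem \ref{main} it has the same threshold. Hence the bounds in Theorems \ref{main} and \ref{gap} are attained for all $2\leq k\leq n$.
\end{exe}

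\begin{exe}\label{ploski}
Let $d\geq2n$ be even, and let $X\subset\P^n$ have affine equation
\[
(x_2-x_1^2)^{d/2}+x_2^d+x_3^d+\cdots+x_n^d=0.
\]
For $n=2$ this is an even P\l oski curve (see \cite{Ch17}). In the coordinates $x_1,\ x_2-x_1^2,\ x_3,\ldots,x_n$, the origin $p$ is a semi-quasihomogeneous isolated singularity with weights $(\frac1{2d},\frac2d,\frac1d,\ldots,\frac1d)$. Thus $\mult_pX=d/2$ and
\[
\lct_p(\P^n,X)=\frac{2n+1}{2d}<c_{n,d}(d/2).
\]
So the second term in Theorem \ref{local} cannot be omitted, and it is optimal for $n=2$. For $n\geq3$ the example shows that it cannot be raised above $(n+\frac12)/d$. Our argument gives only $(n+\frac1n)/d$.
\end{exe}

\subsection{Semistable hypersurfaces}

Let $X\subset\P^n$ be a GIT semistable hypersurface of degree $d$, and let $Z=(x_1=\cdots=x_k=0)$. Consider the one-parameter subgroup of $SL(n+1)$ with weight $n+1-k$ on $x_1,\ldots,x_k$ and weight $-k$ on the other variables. Every monomial in the equation of $X$ has weight at least $(n+1)\mult_ZX-kd$. The Hilbert--Mumford criterion therefore gives
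\begin{equation}\label{HM}
\mult_ZX\leq\frac{kd}{n+1}.
\end{equation}
Inserting this in Theorem \ref{main}, we obtain:

\begin{cor}\label{git}
Let $X$ be as in Theorem \ref{gap}. If $X$ is GIT semistable, then
\[
\lct(\P^n,X)\geq\min\left\{\frac{k^2+1}{kd},\ \frac{k-1}{d-1}+\frac{(n+1)(d-k)}{kd(d-1)}\right\}.
\]
\end{cor}

The minimum is the first term exactly when $(d-k)(n-k)\geq k-1$. A reduced hypersurface is smooth outside a subset of codimension at least two in $\P^n$, so we may take $k=2$:

\begin{cor}\label{reduced}
Every reduced GIT semistable hypersurface of degree $d\geq3$ in $\P^n$, $n\geq3$, has log canonical threshold at least $\frac5{2d}$.
\end{cor}

\begin{rmk}
For $n=2$, Corollary \ref{git} gives $\frac{5d-6}{2d(d-1)}$. This is slightly weaker than Cheltsov's bound $\frac5{2d}$ in \cite{Ch17}.
\end{rmk}

\section{Linear systems with small thresholds}

Let $\calL$ be a linear system of hypersurfaces of degree $d$ in $\P^n$. We write $\ord_E\calL$ and $\mult_Z\calL$ for the values taken on a general member, and we let $\lct(\P^n,\calL)$ be the minimum of $A(E)/\ord_E\calL$. If the base locus has codimension $k$, then $\lct(\P^n,\calL)\geq k/d$ by \cite{dFEM}. Theorem \ref{main} refines this as follows.

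\begin{thm}\label{systems}
Suppose that the base locus of $\calL$ has codimension $k$, with $2\leq k\leq n$, and that $\lct(\P^n,\calL)<\frac{k^2+1}{kd}$. Then the base locus contains a linear subspace $Z$ of codimension $k$ such that
\[
\lct(\P^n,\calL)\geq\frac{k-1}{d}+\frac1{\mult_Z\calL}.
\]
\end{thm}

\begin{proof}
For $b\geq k+1$, let $D_b$ be the sum of $b$ general members of $\calL$. By Bertini's theorem, $(\P^n,D_b)$ is log canonical outside the base locus. Moreover
\[
\lct(\P^n,D_b)\leq\frac1b\lct(\P^n,\calL)<\frac{k^2+1}{k\,bd}.
\]
Theorem \ref{main} provides a linear component $Z_b$ of the base locus, of codimension $k$. Writing $\mu_b=\mult_{Z_b}\calL$, we have $\mult_{Z_b}D_b=b\mu_b$, and hence
\[
\lct(\P^n,\calL)\geq b\,c_{k,bd}(b\mu_b)=\frac{b(k-1)}{bd-1}+\frac{bd-k}{(bd-1)\mu_b}.
\]
The base locus has finitely many components, so one of them equals $Z_b$ for infinitely many $b$. We let $b\to\infty$ along these values.
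\end{proof}

In particular, if $d\geq k+1$, then either all members of $\calL$ are cones whose vertices contain a common linear subspace of codimension $k$, or
\[
\lct(\P^n,\calL)\geq\frac{k-1}{d}+\frac1{d-1}.
\]
This bound is attained by the system spanned by $x_0x_1^{d-1},x_1^d,\ldots,x_k^d$.

Finally, we view $\calL$ as a point of a Grassmannian with its Pl\"ucker polarization.

\begin{cor}\label{gitsystems}
If $\calL$ is GIT semistable and its base locus has codimension $k$, with $2\leq k\leq n$, then $\lct(\P^n,\calL)\geq\frac{k^2+1}{kd}$.
\end{cor}

\begin{proof}
Suppose not, and let $Z$ be as in Theorem \ref{systems}. By \cite[Theorem 1.1]{HZ}, the sum of the members of any basis of a semistable linear system is a semistable hypersurface. Applying \eqref{HM} to this sum gives $\mult_Z\calL\leq kd/(n+1)$. Hence
\[
\lct(\P^n,\calL)\geq\frac{k-1}{d}+\frac{n+1}{kd}\geq\frac{k^2+1}{kd},
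\]
a contradiction.
\end{proof}

\end{document}
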